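\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}
\begin{document}
\title{Neutrino-nucleus shadowing from charged-lepton DIS at any coherence length}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
We show how nuclear shadowing in neutrino deep inelastic scattering (DIS) follows from the charged-lepton structure functions of the same nucleus. Global analyses continue to find a tension between the two processes, mainly at $x<0.1$. In the measured part of this region, neither the finite coherence length nor the charm mass can be neglected. We keep both exactly in the light-cone Green function theory of $q\bar q$ propagation, to all orders in multiple scattering. The shadowing corrections to the neutrino $F_2$, $F_L$, and $xF_3$ are then explicit linear transforms of the corrections to the charged-lepton $F_T$ and $F_L$. The transform is independent of the nucleus and of the dipole cross section, and its input lies at lower energy and larger $x$. We also prove that no target-independent weighted average of the charged-lepton $F_2$ can replace it. The $F_2$ shadowing of light flavors does give a lower bound on the neutrino shadowing.
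\end{abstract}
\maketitle

\section{Introduction}

Structure functions of nuclei have been known to differ from those of free nucleons since the measurement of the European Muon Collaboration \cite{emc}. The depletion at small $x$, called shadowing, arises because the current turns into a $q\bar q$ pair which interacts with more than one nucleon. Reviews are found in Refs.~\cite{kms,pg}.

Hirai, Kumano, and Saito \cite{hks} pointed out a problem in applying this knowledge to neutrino reactions. Neutrino data had mostly been corrected with the charged-lepton modification, although an analysis of iron data gave a different one \cite{sch}. A correct relation between the two modifications is still needed, for the following reasons.
\begin{itemize}
\item[1.] The question of compatibility remains open. The tension is reduced by a change in the treatment of normalizations \cite{ps}, but a comprehensive study confirmed it and found that it is relieved by the cut $x>0.1$ \cite{muz}. The nCTEQ26 analysis follows that study in its choice of neutrino data \cite{ncteq26}.
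\item[2.] The coherence length $1/(2Mx)$, where $M$ is the nucleon mass, is about 7 fm at $x=0.015$ and 1 fm at $x=0.1$. In the disputed region, the pair cannot be regarded as frozen while it crosses an iron nucleus.
\item[3.] The data have $Q^2$ of a few to a few tens of GeV$^2$. The $W$ boson produces heavy-light pairs through a non-conserved current, and these have no counterpart for the photon.
\end{itemize}

Global fits relate the two processes at leading twist through fitted parton distributions. Neutrino shadowing has also been calculated with vector-meson dominance \cite{blt}, resummed power corrections \cite{qv}, and an effective cross section \cite{kp}. Each calculation needs its own model of the interaction with the nucleus. Closest to the present work are Refs.~\cite{zak,krt}, which treat the finite coherence length for photons by a Green function, and Ref.~\cite{fz}, which treats $W$ bosons with a specific dipole cross section and models the finite coherence length by a form factor. Statements independent of the dipole cross section are known for photons and frozen dipoles, in the form of bounds \cite{en} and of an inverse problem \cite{inv}.

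Here, we eliminate the nuclear dynamics in favor of observables, an idea taken from the physical-basis formulation of DIS \cite{phys}. To our knowledge, the result is the first exact relation between neutrino and charged-lepton shadowing which holds at finite coherence length, with quark masses and all multiple-scattering power corrections included. It concerns the vacuum-exchange part of the structure functions and does not address the EMC effect at medium $x$.

\section{Structure functions in neutrino DIS}

We work in the target rest frame with energy transfer $\nu$, and use $x$ and $s=2M\nu=Q^2/x$ as variables. The structure functions for boson helicities $\lambda=\pm1,0$ are denoted by $F_\pm$ and $F_L$, so that at small $x$
\begin{equation}
F_T=\tfrac12(F_++F_-),\qquad F_2=F_T+F_L,\qquad xF_3=\tfrac12(F_--F_+).
\end{equation}
The boson splits into a quark of mass $m_1$ and momentum fraction $z$ and an antiquark of mass $m_2$ and fraction $\bar z=1-z$. We define
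\begin{equation}
p=z\bar z,\qquad w=ps,\qquad \varepsilon^2=pQ^2+\bar z m_1^2+z m_2^2 .
\end{equation}
Four flavors are kept, with $0<m_u=m_d\le m_s<m_c$.

For given helicities, the light-cone wave function at transverse separation $(r,\phi)$ is a constant times one of the functions
\begin{equation}
\psi_0=K_0(\varepsilon r),\qquad \psi_1=\varepsilon K_1(\varepsilon r)\,e^{\pm i\phi}.
\end{equation}
The sum over quark helicities is
\begin{equation}
\sum|\Psi_\lambda|^2=\frac{N_c\alpha}{2\pi^2}\left[c_1|\psi_1|^2+c_0|\psi_0|^2\right],
\end{equation}
where $\alpha$ is the boson coupling, which cancels in $F_\lambda=Q^2\sigma_\lambda/(4\pi^2\alpha)$. The coefficients are listed in Table 1. Those for the photon are from Ref.~\cite{nz}. Those for the $W^+$ follow from Eqs.~(15), (16), (40), and (41) of Ref.~\cite{fz}; see also Ref.~\cite{bar}. For the $W^-$, the two transverse helicities are interchanged. The photon terms are summed over flavors with weights $e_q^2$, and the $W$ terms over $u\bar d$, $u\bar s$, $c\bar d$, and $c\bar s$ with Cabibbo weights $|V_{12}|^2$.

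\begin{center}
{\small {\bf TABLE 1.} Coefficients of the P-wave and S-wave terms}\\[3pt]
\begin{tabular}{lcc}
\hline
 & $c_1$ & $c_0$\\
\hline
$\gamma$, $T$ & $1-2p$ & $m_q^2$\\
$\gamma$, $L$ & $0$ & $4p^2Q^2$\\
$W^+$, $+$ & $4\bar z^2$ & $4\bar z^2m_1^2$\\
$W^+$, $-$ & $4z^2$ & $4z^2m_2^2$\\
$W^+$, $L$ & $2(m_1^2+m_2^2)/Q^2$ & $2[(pQ^2+\varepsilon^2)^2+m_1^2m_2^2]/Q^2$\\
\hline
\end{tabular}
\end{center}

\section{Determination of neutrino shadowing}

\subsection{Multiple scattering and nuclear modifications}

The shadowing correction per nucleon is $\delta F=F^N-F^A$, and the nuclear modification is $R=1-\delta F/F^N$. Superscripts $\ell$ and $\nu$ indicate charged-lepton and neutrino scattering.

We adopt the formalism of Refs.~\cite{zak,krt}. At impact parameter $\mathbf b$, the pair propagates along the longitudinal coordinate $t$ with the Green function defined by
\begin{equation}
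\partial_tG(t,t')=(-iH-U)\,G(t,t'),\qquad G(t,t)=1,\qquad
H=\frac{\varepsilon^2-\nabla_r^2}{2\mu},
\label{eq:G}
\end{equation}
where $\mu=p\nu=w/(2M)$. In those references $U=\rho(\mathbf b,t)\sigma(r)/2$, with the nuclear density $\rho$ and the dipole cross section $\sigma$. The sum of all multiple-scattering terms reduces the nuclear cross section by
\begin{equation}
2\,{\rm Re}\int d^2b\int_0^1dz\int_{t_1<t_2}dt_1dt_2\,
\langle\Psi_\lambda|U(t_2)G(t_2,t_1)U(t_1)|\Psi_\lambda\rangle .
\label{eq:ms}
\end{equation}
Equations (\ref{eq:G}) and (\ref{eq:ms}) define the framework of this article. The potential $U$ is arbitrary except for three conditions.
\begin{itemize}
\item[(a)] It conserves quark helicities and does not depend on $\phi$.
\item[(b)] It depends on the flavors and on $z$, $x$, and $s$ only through $\varepsilon^2$ and $w$, the two parameters of the free Hamiltonian $H$.
\item[(c)] It is bounded and continuous, with ${\rm Re}\,U\ge0$ and $|U|\le n(\mathbf b,t)\,r^2$ for some $n$ such that $\int d^2b\,(\int n\,dt)^2<\infty$.
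\end{itemize}
Condition (b) admits an energy-independent $\sigma(r)$. It also admits $\sigma(r,\tilde x)$ with $\tilde x=\varepsilon^2/w$, which reduces to $x$ for massless quarks and to $x(1+4m_q^2/Q^2)$ for a symmetric pair. Condition (c) expresses absorption and color transparency. A complex $U$, which may cause antishadowing, is allowed. So is a flavor-independent average over an ensemble of potentials with a common bound, because the relations below are linear.

By (a), different helicity components do not interfere, and the two signs in $\psi_1$ contribute equally. By (b), the nucleus therefore enters only through two functions of two variables,
\begin{equation}
D_l(\varepsilon^2,w)=\frac2A\,{\rm Re}\int d^2b\int_{t_1<t_2}dt_1dt_2\,
\langle\psi_l|U(t_2)G(t_2,t_1)U(t_1)|\psi_l\rangle ,\qquad l=0,1 .
\label{eq:D}
\end{equation}
For either boson,
\begin{equation}
\delta F_\lambda=\frac{N_cQ^2}{8\pi^4}S_\lambda,\qquad
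S_\lambda(x,s)=\sum_{\rm pairs}\int_0^1dz\,
\left[c_1D_1(\varepsilon^2,ps)+c_0D_0(\varepsilon^2,ps)\right],
\label{eq:S}
\end{equation}
where the sum includes the weights $e_q^2$ or $|V_{12}|^2$.

The functions $D_l$ are continuous. Since $G$ is a contraction, (c) gives $|D_l|\le A^{-1}\int d^2b\,(\int n\,dt)^2\,\|r^2\psi_l\|^2$. Rescaling $r$ in the norm, we obtain
\begin{equation}
|D_0|\le C/\varepsilon^6,\qquad |D_1|\le C/\varepsilon^4 ,
\label{eq:decay}
\end{equation}
uniformly in $w$. Both functions are bounded because $\varepsilon\ge m_u$.

\subsection{Inversion method for the shadowing functions}

For a photon, $\varepsilon^2=xw+m_q^2$. At fixed $x$, the functions $D_l$ thus depend on $z$ only through $w=ps$, for every flavor and every coherence length. This makes Eq.~(\ref{eq:S}) an Abel transform in the energy.

We use three operators, all acting at fixed $x$:
\begin{align}
(\mathcal Af)(s)&=\int_0^1dz\,f(ps),\nonumber\\
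(\mathcal Bf)(w)&=2f(w)-\int_0^1dv\,v\,f(vw),\\
(\mathcal Cf)(w)&=\tfrac12f(w)+\tfrac14\int_0^1dv\,\sqrt v\,f(vw).\nonumber
\end{align}
If $f$ is continuous for $w>0$ and bounded near zero, then
\begin{gather}
\int_0^wdw'f(w')=\frac{4w}{\pi}\int_0^{\pi/2}d\theta\,\sin^2\theta\,(\mathcal Af)(4w\sin^2\theta),
\label{eq:id1}\\
\int_0^1dz\,(1-2p)f(ps)=(\mathcal A\mathcal Cf)(s),\qquad \mathcal B\mathcal Cf=f .
\label{eq:id2}
\end{gather}
To prove these identities, note that each side integrates $f(vw)$ or $f(vs)$ against a finite measure on $0\le v\le1$. Such a measure is fixed by its moments, so it suffices to take $f=w^n$ with $n=0,1,\dots$. We have $\int_0^1p^ndz=B_n\equiv(n!)^2/(2n+1)!$, and
\begin{equation}
\frac4\pi\,4^nB_n\int_0^{\pi/2}d\theta\,\sin^{2n+2}\theta=\frac1{n+1},\qquad
B_n-2B_{n+1}=\frac{n+2}{2n+3}B_n .
\end{equation}
The first relation proves Eq.~(\ref{eq:id1}). The second proves Eq.~(\ref{eq:id2}), because $\mathcal C$ multiplies $w^n$ by $(n+2)/(2n+3)$ and $\mathcal B$ by the reciprocal. Differentiating Eq.~(\ref{eq:id1}) gives Abel's inversion,
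\begin{equation}
(\mathcal A^{-1}F)(w)=\frac4\pi\frac{\partial}{\partial w}
\left[w\int_0^{\pi/2}d\theta\,\sin^2\theta\,F(4w\sin^2\theta)\right].
\label{eq:abel}
\end{equation}

Next, we define $\Delta_q=m_q^2-m_u^2$ and
\begin{gather}
d_l(x,w)=D_l(xw+m_u^2,w),\qquad
g_l(x,w)=\sum_qe_q^2\,d_l(x+\Delta_q/w,w),\\
h(x,w)=\sum_qe_q^2m_q^2\,d_0(x+\Delta_q/w,w).
\label{eq:h}
\end{gather}
With Table 1 and Eq.~(\ref{eq:id2}), the inclusive charged-lepton corrections become
\begin{equation}
S_L^\ell=\frac{4x}{s}\,\mathcal A[w^2g_0],\qquad
S_T^\ell=\mathcal A[\mathcal Cg_1+h].
\label{eq:em}
\end{equation}

It remains to separate the flavors. The quark charges give $g_l=\frac59(1+P)d_l$, where
\begin{equation}
(Pf)(x,w)=\tfrac15f(x+\Delta_s/w,w)+\tfrac45f(x+\Delta_c/w,w).
\end{equation}
The alternating series for the inverse telescopes:
\begin{equation}
\frac95\sum_{n=0}^{N-1}(-P)^ng_l=d_l-(-P)^Nd_l .
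\end{equation}
By Eq.~(\ref{eq:decay}), the remainder is bounded by a constant times
\begin{equation}
\sum_{k=0}^N\binom Nk\left(\tfrac45\right)^k\left(\tfrac15\right)^{N-k}
\frac{1}{(m_u^2+k\Delta_c)^2}=O(N^{-2}),
\end{equation}
since the total weight of $k<N/2$ is exponentially small. The series therefore converges uniformly to $d_l$. Solving Eq.~(\ref{eq:em}) first for $d_0$ and then for $d_1$, and inserting the solutions in Eq.~(\ref{eq:S}), we obtain the main result.

\medskip\noindent{\bf Result 1.} {\it For every potential satisfying (a)--(c),}
\begin{align}
d_0&=\frac95\sum_{n=0}^\infty(-P)^n\left\{\frac1{w^2}\,
\mathcal A^{-1}\!\left[\frac{s\,S_L^\ell}{4x}\right]\right\},\label{eq:d0}\\
d_1&=\frac95\sum_{n=0}^\infty(-P)^n\,\mathcal B\left[\mathcal A^{-1}S_T^\ell-h\right],\label{eq:d1}
\end{align}
{\it with $h$ given by Eq.~(\ref{eq:h}). The neutrino corrections for $\lambda=+,-,L$ are}
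\begin{equation}
S^\nu_\lambda(x,s)=\sum_{\rm pairs}|V_{12}|^2\int_0^1dz\,
\left[c_1d_1(x_z,ps)+c_0d_0(x_z,ps)\right],
\label{eq:main}
\end{equation}
{\it where $x_z=x+(\bar zm_1^2+zm_2^2-m_u^2)/(ps)$. Hence, $\delta F_2^\nu$, $\delta F_L^\nu$, and $\delta(xF_3^\nu)$ at $(x,s)$, and separately their charm-production parts, are determined by the inclusive $\delta F_T^\ell$ and $\delta F_L^\ell$ in the region $x'\ge x$, $s'\le s$.}
\medskip

The statement on the region holds because $x_z\ge x$, $P$ only increases $x$, $\mathcal B$ only lowers $w$, and $\mathcal A^{-1}$ uses energies up to $4w\le s$. Neither the nuclear density nor the dipole cross section appears in these formulas, and no expansion in $1/Q^2$ or in the number of scatterings has been made.

The proof used only the continuity, boundedness, and decay of $D_l$. The single-scattering terms $\langle\psi_l|\sigma|\psi_l\rangle$ have these properties too, if $\sigma$ satisfies the analogous conditions. The same linear transform $\mathcal T$ then maps the full vacuum-exchange structure functions, and the assumption $R^\nu=R^\ell$ is replaced by
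\begin{equation}
R_2^\nu=\frac{\mathcal T_2\big[R_T^\ell F_T^{\ell N},\,R_L^\ell F_L^{\ell N}\big]}
{\mathcal T_2\big[F_T^{\ell N},\,F_L^{\ell N}\big]} .
\end{equation}

\subsection{Role of the longitudinal structure function}

One may hope to use the measured $F_2^\ell$ alone, with some rescaling or convolution. For frozen dipoles and a potential independent of $\varepsilon$, the two functions are indeed related by $\partial D_1/\partial\varepsilon^2=\varepsilon^2\,\partial D_0/\partial\varepsilon^2$, since $|\psi_1|^2$ and $|\psi_0|^2$ obey this relation. At finite coherence length, the relation is lost.

\medskip\noindent{\bf Result 2.} {\it Let $\Phi$ be a nonzero positive finite measure with compact support in $x,s>0$, for example a point or a bin. There is no signed measure $\mathcal K$ with $\int(1+Q^2)\,d|\mathcal K|<\infty$ such that}
\begin{equation}
\int S_2^\nu\,d\Phi=\int S_2^\ell\,d\mathcal K
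\label{eq:no}
\end{equation}
{\it holds for all admissible potentials $U=\rho(\mathbf b,t)\sigma(r,w)/2$ with $\rho,\sigma\ge0$.}
\medskip

Suppose that $\mathcal K$ exists. By Eq.~(\ref{eq:S}), the difference of the two sides is $\int D_0\,d\alpha_0+\int D_1\,d\alpha_1$, where $\alpha_0$ and $\alpha_1$ are finite signed measures on $\varepsilon\ge m_u$, $w>0$. We first show that both measures vanish.

Take $\sigma=\eta\,\chi(w)\sigma_0(r)$, where $\chi\ge0$ has compact support in $w>0$. At order $\eta^2$, $G$ is the free propagator
\begin{equation}
\frac{\mu}{2\pi i\tau}\exp\left[\frac{i\mu|\mathbf r_2-\mathbf r_1|^2}{2\tau}
-\frac{i\varepsilon^2\tau}{2\mu}\right],\qquad \tau=t_2-t_1 .
\end{equation}
At this order the identity is quadratic in $\rho$, so it also holds for the cross term between two separated layers. We let the layers become thin and concentrate $\sigma_0$ at a single size $r$. The angular integrals then give
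\begin{multline}
\int\chi^2w\,K_0^2(\varepsilon r)J_0(y)\sin\vartheta\,d\alpha_0
=\int\chi^2w\,\varepsilon^2K_1^2(\varepsilon r)J_1(y)\cos\vartheta\,d\alpha_1,\\
y=\mu r^2/\tau,\qquad \vartheta=y-M\tau\varepsilon^2/w ,
\label{eq:layers}
\end{multline}
for all $r,\tau>0$.

The right side is bounded as $r\to0$, because $\varepsilon K_1(\varepsilon r)\le1/r$ and $|J_1(y)|\le y/2$. On the left, $K_0^2(\varepsilon r)/\ln^2r\to1$, and this ratio is dominated by its value at $\varepsilon=m_u$. Dividing by $\ln^2r$ and taking the limit, we find
\begin{equation}
\int\chi^2w\,\sin(M\tau\varepsilon^2/w)\,d\alpha_0=0 .
\end{equation}
The sine transform in the positive variable $\varepsilon^2/w$ is injective and $\chi$ is arbitrary, so $\alpha_0=0$. The limit $r\to0$ of Eq.~(\ref{eq:layers}) now gives $\int\chi^2w^2\cos(M\tau\varepsilon^2/w)\,d\alpha_1=0$, and $\alpha_1=0$ follows in the same way.

Consequently, Eq.~(\ref{eq:no}) must hold when any integrable test functions are substituted for $D_l$ in Eq.~(\ref{eq:S}). We choose
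\begin{equation}
D_0=1,\qquad D_1=-\tfrac43\varepsilon^2-\tfrac16\bar m^2,\qquad
\bar m^2=\sum_qe_q^2m_q^2\Big/\sum_qe_q^2 ,
\end{equation}
which are integrable by the condition on $\mathcal K$. With $\int p\,dz=1/6$ and $\int p^2dz=1/30$, Table 1 gives
\begin{align}
S_2^\ell&=\tfrac19\sum_qe_q^2\,(m_q^2-\bar m^2)=0,\\
S_2^\nu&=-\sum_{\rm pairs}|V_{12}|^2\left[\frac{2(m_1^4+m_2^4)}{3Q^2}
+\frac{\bar m^2}{3}\left(\frac23+\frac{m_1^2+m_2^2}{Q^2}\right)\right]<0
\end{align}
at all $(x,s)$. This contradicts Eq.~(\ref{eq:no}), and Result 2 is proved.

\subsection{Neutrino modifications and their uncertainties}

Although $F_2^\ell$ does not give an exact formula of the type (\ref{eq:no}), it gives a bound.

\medskip\noindent{\bf Result 3.} {\it If $U$ is real and $m_u=m_d=m_s=m$, then at every $x$ and $Q^2$}
\begin{equation}
\delta F_2^\nu\ \ge\ 3\left(\delta F_2^\ell-\delta F_2^{\ell,c\bar c}\right)\ \ge\ 0 ,
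\label{eq:bound}
\end{equation}
{\it where $\delta F_2^{\ell,c\bar c}$ is the correction to the charm structure function.}
\medskip

The proof uses the standard unitarity argument. The scattered wave $\varphi(t)=\int^t dt'\,G(t,t')U(t')\psi_l$ obeys $\partial_t\varphi=-iH\varphi-U\varphi+U\psi_l$. Integrating $\partial_t\|\varphi\|^2$ gives
\begin{equation}
2\,{\rm Re}\int dt\,\langle\psi_l|U|\varphi\rangle
=\|\varphi(\infty)\|^2+2\int dt\,\langle\varphi|U|\varphi\rangle\ge0 ,
\end{equation}
so that $D_l\ge0$. Dropping the charm channels can thus only lower $S_2^\nu$. For the light channels, $|V_{ud}|^2+|V_{us}|^2=1$, and the $F_2$ coefficients are
\begin{equation}
c_1=2\left(1-2p+2m^2/Q^2\right),\qquad
c_0=2\left(m^2+4p^2Q^2+2m^2\varepsilon^2/Q^2\right).
\end{equation}
They are at least twice the photon coefficients, whose total light-flavor weight is $2/3$. This proves Eq.~(\ref{eq:bound}). As an illustration, if $F_2^{\nu N}/F_2^{\ell N}=4$ and light flavors reduce $F_2^\ell$ by 10\%, the neutrino $F_2$ is reduced by at least 7.5\%, whatever the coherence length.

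The parton model provides a check of Result 1. Take equal light masses, and let $Q^2$ and $m_c^2$ tend to infinity with their ratio and $x$ fixed. By Eq.~(\ref{eq:decay}) and dominated convergence, only the endpoints in $z$ at which a light quark or antiquark is slow survive. There, $x_z\to x$ for light pairs and $x_z\to\xi=x(1+m_c^2/Q^2)$ for charmed pairs. In terms of
\begin{equation}
\delta q(x)=\frac{N_c}{8\pi^4}\int_0^\infty dw\,\left[d_1(x,w)+m^2d_0(x,w)\right],
\end{equation}
the limits are $\delta F_2^\ell=\frac43x\,\delta q(x)$ and
\begin{equation}
\delta F_2^\nu(x)=4x\,\delta q(x)+2\xi\,\delta q(\xi)
=3\,\delta F_2^\ell(x)+\tfrac32\,\delta F_2^\ell(\xi).
\end{equation}
This is the known slow rescaling \cite{slow}, which moves the onset of shadowing in the charm channel to smaller $x$. Equation (\ref{eq:main}) is its extension to finite $Q^2$, with all multiple-scattering power corrections.

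The transform involves one energy derivative and no analytic continuation. Let $e_T$ and $e_L$ be errors in $S_T^\ell$ and $S_L^\ell$, with $|\partial_s(se_T)|\le\eta_T$ and $|\partial_s(s^2e_L)|\le\eta_Lxs^2$. Equation (\ref{eq:abel}) bounds the errors of $\mathcal A^{-1}S_T^\ell$ and $g_0$ by $\eta_T$ and $\frac52\eta_L$, and $\mathcal B$ has norm at most $\frac52$. For equal light masses, the flavor series can be regrouped into a geometric series with ratio $-\frac23$ and prefactor $\frac32$, whose norm is at most $\frac92$. The worst-case errors are therefore
\begin{equation}
|{\rm err}\,d_0|\le\tfrac{45}{4}\,\eta_L,\qquad
|{\rm err}\,d_1|\le\tfrac{45}{4}\Big(\eta_T+\tfrac{45}{4}\,\eta_L\sum_qe_q^2m_q^2\Big).
\end{equation}

The remaining uncertainties come from the framework. The electroweak vertex is taken at lowest order, and higher Fock states are included only to the extent that they can be absorbed into $U$. Valence contributions and their modifications lie outside Eq.~(\ref{eq:ms}) and must be subtracted from the input. They are constrained by $xF_3^\nu+xF_3^{\bar\nu}$, in which the vacuum-exchange part cancels. The input also extends to low $Q^2$, where the $q\bar q$ description is least reliable.

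No fit has been performed here, so we do not claim to resolve the tension in the iron data. The results specify a test of it that needs no model of the nucleus: separated measurements of $F_T$ and $F_L$ on the same nucleus fix the neutrino shadowing. A violation of Eq.~(\ref{eq:main}) could not be repaired by changing the dipole cross section, the nuclear density, or the coherence length. It would point to the data, to the free-nucleon baseline, or to dynamics outside this framework.

\end{document}
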